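# Comment on the stability of the basic nonadditivity of q-nonextensive statistical mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract**

Replying to Wang et al. (2009), Haubold and Mathai (2009) observe that Tsallis' nonadditivity is consistent when it is applied to independent variables. Here the rule is shown to be stable as well. If a sum form entropy obeys it to within $\varepsilon$ on independent three-state systems, then its generating function lies within $99\varepsilon$ of one obeying it exactly on systems of all sizes. No regularity is assumed, and the constant does not depend on the coupling. At zero coupling, stability holds for systems with $n$ and $m$ states if and only if $(n,m)\neq(2,2)$. This settles Open Problem 7 of Gselmann and Maksa (2013).

## 1. Introduction

Wang et al. (2009) argue that the rule $X(1,2)=X(1)+X(2)+\alpha X(1)X(2)$ contradicts itself. Haubold and Mathai (2009) answer that it is asserted only under the product probability property (PPP), that is, when the joint distribution is the product of its marginals. They add that $\alpha$ is a parameter to be estimated. But a rule with an estimated parameter is verified only up to an error. One should therefore ask whether an entropy that nearly obeys the rule is near one that obeys it exactly.

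Let $\Gamma_n$ be the set of probability distributions $P=(p_1,\dots,p_n)$, with zeros allowed. Under PPP the joint distribution is $P*Q=(p_iq_j)$. A function $f:[0,1]\to\mathbb R$ generates the sum form entropy $X(P)=\sum_i f(p_i)$. Put

$$\Delta_\alpha f(P,Q)=X(P*Q)-X(P)-X(Q)-\alpha X(P)X(Q).$$

The hypothesis to be studied is

$$|\Delta_\alpha f(P,Q)|\le\varepsilon\qquad(P\in\Gamma_n,\ Q\in\Gamma_m).\tag{a}$$

Shannon's entropy satisfies (a) with $\alpha=\varepsilon=0$. Tsallis' entropy of index $r$, generated by $(x^r-x)/(1-r)$, satisfies it with $\alpha=1-r$ and $\varepsilon=0$.

The case $\varepsilon=0$ has a long history. See Chaundy and McLeod (1960) and Daróczy and Járai (1979) for $\alpha=0$, and Behara and Nath (1973), Losonczi and Maksa (1982) and Mathai and Haubold (2007) for $\alpha\ne0$. Enciso and Tempesta (2017) treat exact composition laws of a general form for smooth $f$.

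For $\varepsilon>0$ the closest work is that of Maksa (1994), Kocsis and Maksa (1998) and Kocsis (2000, 2001). In particular, Kocsis and Maksa prove the stability of

$$X(P*Q)=X(Q)\sum_i p_i^{\lambda}+X(P)\sum_j q_j^{\mu}$$

for $n,m\ge3$ and $(\lambda,\mu)\neq(1,1)$. The excluded case is ordinary additivity. Gselmann and Maksa (2013, Open Problem 7) ask whether, for given $n,m\ge2$, every solution of (a) with $\alpha=0$ is an exact solution plus a bounded function.

In what follows, $0^r=0$ for all $r$, and $x^\infty$ is the indicator of $\{1\}$.

**Theorem 1.** *Let $\alpha\in\mathbb R$ and $n,m\ge3$, and let $f$ satisfy (a) with $f(0)=0$. Then there is a function $h$, with $h(0)=0$ and $\Delta_\alpha h=0$ for distributions of all sizes, such that*

$$|f(x)-h(x)|\le 99\,\varepsilon\qquad(0\le x\le1).$$

*If $f$ is bounded or Lebesgue measurable, one can take $h(x)=cx\ln x$ when $\alpha=0$. When $\alpha\neq0$, one can then take $h(x)=(x^r-x)/\alpha$ with $-\infty<r\le\infty$, or $h(x)=-x/\alpha$.*

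**Theorem 2.** *Let $\alpha=0$, $n,m\ge2$ and $(n,m)\ne(2,2)$. Every $f$ satisfying (a) lies within $49\varepsilon$ of a function $h$ with $\Delta_0h=0$ on $\Gamma_n\times\Gamma_m$. If only positive probabilities are admitted, the same holds on $(0,1)$, with $49$ replaced by a constant depending on $n$ and $m$.*

**Theorem 3.** *Let $n=m=2$. The function*

$$F(x)=\log_2\log_2\frac1{\min(x,1-x)}\quad(0<x<1),\qquad F(0)=F(1)=0,$$

*satisfies $|\Delta_0F|\le4$. However, $F-h$ is unbounded on $(0,1)$ for every $h$, measurable or not, with $\Delta_0h=0$ on positive distributions.*

*Moreover, for no $\alpha$ is there a constant $K$ such that, for all $\varepsilon>0$, every continuous $f$ satisfying (a) with $f(0)=0$ lies within $K\varepsilon$ of an exact solution.*

The proofs draw on Hyers' (1941) limit, on the cocycle point of view of Jessen et al. (1968), and on invariant means, whose use in stability problems is due to Székelyhidi (see Székelyhidi 1995). The opening alternative in Section 4 is a superstability statement of the kind found in Baker (1980) and, for sum forms, in Maksa (1994). No novelty is claimed for that step.

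## 2. Some preliminary results

Let $\Omega=\{(u,v):u,v\ge0,\ u+v\le1\}$. The Cauchy difference of a function $\varphi$ is

$$C\varphi(u,v)=\varphi(u)+\varphi(v)-\varphi(u+v).$$

Three standard facts will be used.

- If $C\varphi=0$ on $\Omega$, then $\varphi$ extends to an additive function on $\mathbb R$ (Kuczma 2009).
- An additive function bounded on a set of positive measure is linear (Kuczma 2009).
- The bounded functions on a solvable group, in particular on an abelian group, admit a translation invariant mean (Day 1957).

Write $\{x\}$ for the fractional part of $x$.

**Lemma 1.** *Let $E:\Omega\to\mathbb R$, with $|E|\le\eta$, be a pointwise limit of Cauchy differences $C\varphi_k$ with $\varphi_k(0)=0$. Then $E=C\beta$, where $\beta(0)=\beta(1)=0$ and $|\beta|\le2\eta$.*

*In particular, if $\varphi(0)=0$ and $|C\varphi|\le\eta$, then there is an additive $a$ with $a(1)=\varphi(1)$ and $|\varphi-a|\le2\eta$ on $[0,1]$, and*

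$$a(x)=x\varphi(1)+\lim_{k\to\infty}2^{-k}\varphi(\{2^kx\}).\tag{b}$$

**Proof.** Subtracting linear functions, assume that $\varphi_k(1)=0$. For $u\in[0,1]$ and $w\in[0,1)$ put

$$J_k(u,w)=\varphi_k(u)+\varphi_k(w)-\varphi_k(\{u+w\}).$$

This equals $C\varphi_k(u,w)$ if $u+w<1$, and $C\varphi_k(w,1-w)-C\varphi_k(1-w,u+w-1)$ otherwise. Hence $J_k$ converges pointwise to some $J$ with $|J|\le2\eta$ and $J(0,w)=J(1,w)=0$. Also

$$J_k(u,w)+J_k(v,\{u+w\})-J_k(u+v,w)=C\varphi_k(u,v).$$

Let $k\to\infty$ and take an invariant mean over $w\in\mathbb R/\mathbb Z$. The mean $\beta(u)$ of $J(u,\cdot)$ has the required properties.

For the second part take $\varphi_k=\varphi$ and $a=\varphi-\beta$. Formula (b) follows from

$$\varphi(\{2^kx\})=2^ka(x)-\lfloor2^kx\rfloor\varphi(1)+\beta(\{2^kx\}).\qquad\square$$

**Lemma 2.** *Let $\beta:(0,1]^2\to\mathbb R$ satisfy $|\beta|\le\eta$, $\beta(s,1)=\beta(1,s)=0$ and*

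$$\beta(st,u)-\beta(s,tu)=s\beta(t,u)-u\beta(s,t).\tag{c}$$

*Then there is a function $b$ with $b(1)=0$ and $|b|\le6\eta$ such that $\beta=\partial b$, where*

$$\partial b(s,t)=sb(t)+tb(s)-b(st).$$

**Proof.** Every function of the form $\partial b$ satisfies (c). Put $c=0$ on $(1/2,1]$, and extend $c$ to $(0,1]$ by

$$c(s/2)=c(s)/2-\beta(s,1/2).$$

Then $|c|\le2\eta$ and $c(1/2)=0$. Therefore $\beta'=\beta-\partial c$ satisfies (c) and $\beta'(s,1/2)=0$.

Taking $u=1/2$ in (c) gives $\beta'(s,t/2)=\beta'(s,t)/2$. Thus $u\mapsto\beta'(s,u)/u$ is a bounded function on the multiplicative group $\mathbb R_{>0}/2^{\mathbb Z}$. Let $d(s)$ be its value under a fixed invariant mean. Dividing (c) for $\beta'$ by $u$ and taking means gives $\beta'=\partial d$.

Hence $\beta=\partial b$ with $b=c+d$, and $b(1)=\beta(1,1)=0$. For $u\in(1/2,1]$,

$$c(s)+\frac{\beta'(s,u)}u=\frac{\beta(s,u)+c(su)}u.$$

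The right side is at most $6\eta$ in absolute value, and its mean is $b(s)$. $\square$

The next lemma is an explicit statement of the type "almost multiplicative implies near multiplicative" studied by Johnson (1986).

**Lemma 3.** *Let $g$ be bounded on $[0,1]$, with $g(0)=0$ and $|g(xy)-g(x)g(y)|\le\eta$. Then $|g-M|\le11\eta$, where $M=0$ or $M(x)=x^r$ with $0\le r\le\infty$.*

**Proof.** The number $S=\sup|g|$ satisfies $S^2\le S+\eta$, so $S\le1+\eta$. If $\eta\ge0.1$, take $M=0$.

Let $\eta<0.1$. Since $g(x)\ge g(\sqrt x)^2-\eta$, one has $-0.1\le g\le1.1$. If $g(1)\le1/2$, then $|g(x)|(1-g(1))\le\eta$ gives $S\le2\eta$, and again $M=0$ serves. Otherwise $|g(1)-1|\le2\eta$, and it remains to approximate $\varphi(t)=g(e^{-t})$ for $t>0$.

Suppose that $\varphi(t)\le1/2$ for all $t>0$. Then $S'=\sup_{t>0}|\varphi(t)|$ satisfies $S'\le S'^2+\eta\le S'/2+\eta$, and $M(x)=x^\infty$ serves.

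Suppose instead that $\varphi(t_0)>1/2$ for some $t_0>0$. For $0\le s\le t_0$ one has $\varphi(s)\varphi(t_0-s)>0.4$, whence $\varphi(s)>0.36$. For $s+t\le t_0$, both $\varphi(s+t)$ and $\varphi(s)\varphi(t)$ then exceed $0.26$. So the Cauchy difference of $\ln\varphi$ on $[0,t_0]$ is at most $3.9\eta$ in absolute value.

Apply Lemma 1 on $[0,t_0]$ to $\ln\varphi$, with its value at $0$ changed to $0$. The additive approximant is bounded, hence linear. With $r$ defined by $e^{-rt_0}=\varphi(t_0)$, this yields

$$|\varphi(t)-e^{-rt}|\le1.1\cdot7.8\,\eta\le9\eta\qquad(0<t\le t_0).$$

If $t_0$ can be taken arbitrarily large, then $r\to0$ and $M(x)=x^0$ serves. If not, choose $t_0$ larger than half the supremum of all such points. Then $\varphi(2t_0)\le1/2$, so $\varphi(t_0)\le0.8$ and $r>0$. The inequality

$$|\varphi(t+t_0)-e^{-r(t+t_0)}|\le\eta+0.8\,|\varphi(t)-e^{-rt}|$$

extends the bound $9\eta$ to all $t>0$. $\square$

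## 3. The additive case

For $(x,y),(u,v)\in\Omega$ define

$$Df(x,y;u,v)=Cf(xu,xv)+Cf(yu,yv)-Cf\big((x+y)u,(x+y)v\big).$$

This is the Cauchy difference of $(x,u)\mapsto f(xu)$ taken in both variables. It is therefore unchanged when the two pairs are interchanged.

If $h(0)=0$ and $Dh=0$, then for each $P$ the function $x\mapsto\sum_ih(p_ix)-h(x)$ is additive, being a telescoping sum of functions $x\mapsto Ch(xu,xv)$. Summing it over the entries of $Q$ gives

$$\Delta_0h(P,Q)=-h(1)\tag{d}$$

for distributions of all sizes.

**Lemma 4.** *If $f(0)=0$ and $|Df|\le\eta$, then there is a function $b$ with $b(0)=b(1)=0$, $|b|\le24\eta$ and $D(f-b)=0$.*

**Proof.** Fix $(u,v)\in\Omega$ and apply Lemma 1 to $x\mapsto Cf(xu,xv)$. This gives an additive function $A(\cdot\,;u,v)$ such that

$$E_t(u,v)=A(t;u,v)-Cf(tu,tv)$$

satisfies $|E_t|\le2\eta$ for $t\in[0,1]$, and $E_0=E_1=0$.

The additive function $s\mapsto A(st;u,v)-A(s;tu,tv)$ equals $E_{st}(u,v)-E_s(tu,tv)$ on $[0,1]$. It is bounded there, hence linear, and so

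$$E_{st}(u,v)-E_s(tu,tv)=sE_t(u,v).\tag{e}$$

By (b), $E_t$ is the pointwise limit of the Cauchy differences of the functions

$$u\mapsto tf(u)+2^{-k}f(\{2^kt\}u)-f(tu).$$

A second use of Lemma 1 therefore gives $E_t=C\beta(t,\cdot)$, with $|\beta|\le4\eta$ and $\beta(t,0)=\beta(t,1)=0$. Since $E_1=0$, the bounded function $\beta(1,\cdot)$ is additive, and so it vanishes.

By (e), the bounded function $u\mapsto\beta(st,u)-\beta(s,tu)-s\beta(t,u)$ is additive. It is thus linear, and its value at $u=1$ is $-\beta(s,t)$. This is exactly (c).

Lemma 2 gives $\beta=\partial b$ with $b(1)=0$ and $|b|\le24\eta$. Put $b(0)=0$. Taking Cauchy differences in the second variable,

$$E_t(u,v)=t\,Cb(u,v)-Cb(tu,tv).$$

Consequently

$$C(f-b)(tu,tv)=A(t;u,v)-t\,Cb(u,v).$$

The right side is additive in $t$, which means that $D(f-b)=0$. $\square$

**Proof of Theorem 2, zero probabilities admitted.** By symmetry let $m\ge3$. The function $f(0)[1+(nm-n-m)x]$ is an exact solution. Subtracting it, assume that $f(0)=0$. Appending zeros to distributions then shows that (a) holds on $\Gamma_2\times\Gamma_3$. Degenerate distributions give $|f(1)|\le\varepsilon$.

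Take $P=(p,1-p)$, and compare $Q=(x,y,1-x-y)$ with $Q=(x+y,0,1-x-y)$. This gives $|Df(x,y;p,1-p)|\le2\varepsilon$. Since

$$Df\big(x,y;sp,s(1-p)\big)=Df(sx,sy;p,1-p),$$

one has $|Df|\le2\varepsilon$ everywhere. With $b$ from Lemma 4, put

$$h(x)=f(x)-b(x)-f(1)x.$$

Then $Dh=0$, $h(0)=h(1)=0$ and $|f-h|\le49\varepsilon$. By (d), $h$ is an exact solution. $\square$

**Proof of Theorem 1 for $\alpha=0$.** The function $h$ just constructed is exact for all sizes.

If $f$ is bounded or measurable, then $h$ is the sum of a measurable function and a bounded one. Every additive function of that kind is linear. Applied to $t\mapsto Ch(tu,tv)$, this gives $Ch(tu,tv)=tCh(u,v)$. Hence $x\mapsto h(tx)-th(x)$ is additive, and for the same reason it equals $xh(t)$. Thus $s\mapsto e^sh(e^{-s})$ is additive on $[0,\infty)$. It is bounded on a set of positive measure, so $h(x)=cx\ln x$. $\square$

**Proof of Theorem 2, positive probabilities only.** Again let $m\ge3$. Let $\|\varphi\|$ be the uniform distance on $(0,1)$ from $\varphi$ to the functions of the form "additive plus constant". This seminorm does not increase when $\varphi(x)$ is replaced by $\varphi(sx)$ with $0<s\le1$.

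A lemma of Kocsis (2000), restated as Lemma 2 of Kocsis (2001), reads as follows. If $m\ge3$ and $|\sum_j\varphi(q_j)|\le\varepsilon$ for all positive $Q\in\Gamma_m$, then $\varphi$ lies within $\delta=220\varepsilon$ of an additive function plus a constant.

Apply it to $\varphi(x)=\sum_if(p_ix)-f(x)-xX(P)$ and rescale. For positive $u_1,\dots,u_n$ with sum $s\le1$, one obtains

$$\Big\|\sum_if(u_i\,\cdot)-f(s\,\cdot)\Big\|\le\delta.\tag{f}$$

For $u,v>0$ with $u+v<1$, put $Z_{u,v}(x)=Cf(xu,xv)$. The first step is to show that $\|Z_{u,v}\|\le5\delta$. For $n=2$ this follows at once from (f).

For $n\ge3$ and small $w>0$, compare (f) for the two $n$-tuples

$$\Big(u,v,\frac w{n-2},\dots,\frac w{n-2}\Big),\qquad\Big(u+v,\frac w{n-1},\dots,\frac w{n-1}\Big).$$

This shows that $Z_{u,v}$ is within $2\delta$, in the seminorm, of a function depending on $w$ alone. So any two of the $Z$'s are within $4\delta$ of each other. For $s<1$, the function in (f) is a telescoping sum of $n-1$ of them. Hence $(n-1)\|Z_{u,v}\|\le\delta+4(n-1)\delta$, as required.

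It follows that $Df(x,y;u,v)=CZ_{u,v}(x,y)$ oscillates by at most $30\delta$ as $(x,y)$ ranges over the interior of $\Omega$. By the symmetry of $Df$, its oscillation in both pairs is at most $60\delta$. Let $\kappa$ be one of its values, and put

$$f_1(x)=f(x/n)-\kappa\quad(0<x\le1),\qquad f_1(0)=0.$$

For positive arguments, $Df_1$ equals $Df-\kappa$ evaluated at the same arguments divided by $\sqrt n$. If an argument vanishes, $Df_1=0$. Thus $|Df_1|\le60\delta$, and by Lemma 4 the function $f_1$ is within $1440\delta$ of some $h_1$ with $h_1(0)=0$ and $Dh_1=0$.

Now (f) with $u_i=1/n$ shows that $f$ is within $(1440n+1)\delta$ of a function $h_2=nh_1+a+c$, with $a$ additive and $c$ constant. By (d), $\Delta_0h_2$ is a constant $\kappa'$, and

$$|\kappa'|\le\varepsilon+(nm+n+m)\sup|f-h_2|.$$

The function $h(x)=h_2(x)+\kappa'x$ is the required exact solution. $\square$

## 4. The nonadditive case

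**Proof of Theorem 1 for $\alpha\ne0$.** Put $g(x)=x+\alpha f(x)$, $G(P)=\sum_ig(p_i)$ and $\delta=|\alpha|\varepsilon$. Since $g(0)=0$, condition (a) gives

$$|G(P*Q)-G(P)G(Q)|\le\delta\qquad(P,Q\in\Gamma_3).\tag{g}$$

Let $W$ be the space of functions on $[0,1]$ that vanish at $0$ and have bounded Cauchy difference. Write $\equiv$ for congruence modulo $W$, and put $g_t(x)=g(tx)$. The space $W$ is preserved by such dilations.

Comparing $P=(x,y,1-x-y)$ with $P=(x+y,0,1-x-y)$ in (g) gives $\sum_jg_{q_j}\equiv G(Q)g$. The same comparison in $Q$ gives

$$g_u+g_v-g_{u+v}\equiv Cg(u,v)\,g.\tag{h}$$

*Case 1: $g\notin W$.* Choose $(u,v)$ with $Cg(u,v)\ne0$. Dilate (h) by $t$ and compare with (h) at $(tu,tv)$. The result is

$$g_t\equiv M(t)g,\qquad M(t)=\frac{Cg(tu,tv)}{Cg(u,v)}.$$

Because $g\not\equiv0$, the function $M$ is multiplicative, with $M(0)=0$ and $M(1)=1$. For the same reason, (h) gives $CM=Cg$, and $Q=(1,0,0)$ gives $g(1)=1$. So $a=g-M$ is additive with $a(1)=0$. Therefore $G(P)=\sum_iM(p_i)$, and $h=f$ is already an exact solution for all sizes.

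This case does not occur for bounded $f$. If $f$ is measurable, then so are $M$ and $a$, and hence $a=0$. An unbounded measurable multiplicative function on $(0,1]$ is $x^r$ with $r<0$, so $h$ has the stated form.

*Case 2: $g\in W$.* By Lemma 1, $g=a+\tilde g$, where $a$ is additive, $a(1)=0$ and $\tilde g$ is bounded. Since $a$ sums to zero over every distribution, $\tilde g$ also satisfies (g).

Suppose that a bounded function $\varphi$ with $\varphi(0)=0$ satisfies $|\sum_i\varphi(p_i)|\le\delta$ on $\Gamma_3$, and let $S=\sup|\varphi|$. The distribution $(x,x,1-2x)$ gives $|\varphi(x)|\le(\delta+S)/2$ for $x\le1/2$. The distribution $(x,1-x,0)$ then gives $S\le\delta+(\delta+S)/2$, so $S\le3\delta$.

Put $R(x,y)=\tilde g(xy)-\tilde g(x)\tilde g(y)$. Apply this observation first to $x\mapsto\sum_jR(x,q_j)$, and then to $y\mapsto R(x,y)$. It yields $|R|\le9\delta$. By Lemma 3, $|\tilde g-M|\le99\delta$ with $M=0$ or $M(x)=x^r$. The function

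$$h(x)=\frac{a(x)+M(x)-x}{\alpha}$$

is an exact solution for all sizes, and $|f-h|\le99\varepsilon$. If $f$ is bounded or measurable, then $a$ is bounded on a set of positive measure, and so $a=0$. $\square$

## 5. Two-state systems

**Proof of Theorem 3.** Write $\bar p=1-p$. For $P=(p,\bar p)$ and $Q=(q,\bar q)$, abbreviate $\Delta_0\varphi(P,Q)$ to $\Delta\varphi(p,q)$, so that

$$\begin{aligned}\Delta\varphi(p,q)={}&[\varphi(pq)-\varphi(\bar p)]+[\varphi(p\bar q)-\varphi(p)]\\&+[\varphi(\bar pq)-\varphi(q)]+[\varphi(\bar p\bar q)-\varphi(\bar q)].\end{aligned}\tag{i}$$

*Step 1: the error is bounded.* If $p$ or $q$ is $0$ or $1$, then $\Delta F=0$. Otherwise, by symmetry, let $0<p\le q\le1/2$. Write $F=\log_2\ell$, where $\ell(x)=-\log_2\min(x,\bar x)\ge1$.

In the first bracket of (i), $\ell(pq)=\ell(p)+\ell(q)$ lies between $\ell(\bar p)$ and $2\ell(\bar p)$. In each of the other brackets, the two values of $\ell$ differ by at most $1$. For the last bracket this follows from $q\le1-\bar p\bar q\le2q$ and $\bar p\bar q\ge q/2$.

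So each bracket is at most $1$ in absolute value, and $|\Delta F|\le4$. The same estimate holds on $(0,1)^2$ for $\min(F,N)$, for any $N$.

*Step 2: reduction to a Borel function.* Suppose that $\Delta h=0$ on $(0,1)^2$ and that $b=h-F$ satisfies $|b|\le B$ on $(0,1)$. Extend $b$ by zero.

We use a classical invariant integral, going back to Banach and von Neumann. By the Hahn–Banach theorem, the Lebesgue integral extends to a linear functional on all bounded functions of bounded support, dominated by the upper integral of $|\varphi|$. Average this functional over the solvable group of affine bijections of $\mathbb R$, weighting each map by the absolute value of its slope. The result is a functional $\Lambda$ with the same properties that also satisfies

$$|\lambda|\,\Lambda\big(\varphi(\lambda\,\cdot+\mu)\big)=\Lambda(\varphi)\qquad(\lambda\ne0).$$

For bounded Borel $\psi$ of bounded support, $|\Lambda(b\psi)|\le B\int|\psi|$. Hence $\Lambda(b\psi)=\int\tilde b\psi$ for a Borel function $\tilde b$ with $|\tilde b|\le B$. By invariance, this identity persists when $b$ and $\tilde b$ are composed with the same affine bijection.

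For fixed $p\in(0,1)$, the six arguments in (i) that involve $q$ are invertible affine functions of $q$. Multiply $\Delta b+\Delta F=0$ by $\psi(q)$, with $\psi$ supported in $(0,1)$, and apply $\Lambda$. For every $p$ and almost every $q$, one finds

$$\Delta\tilde b(p,q)+\Delta F(p,q)=b(p)+b(\bar p)-\tilde b(p)-\tilde b(\bar p).$$

The left side is a bounded Borel function, symmetric in $p$ and $q$. The right side does not involve $q$. By Fubini's theorem there is therefore a constant $\kappa$ with

$$\Delta\tilde b+\Delta F=\kappa\quad\text{almost everywhere on }(0,1)^2.\tag{j}$$

*Step 3: a contradiction at small probabilities.* Fix $\theta\in\{1/2,1\}$. Let $\sigma$ and $\tau$ be independent and uniform on $[3,4]$ and $[\theta,2\theta]$ respectively. For large $L$ put

$$p=2^{-L\sigma},\qquad q=2^{-L\tau}.$$

For $\varphi=F$, the first bracket in (i) equals $\log_2(1+\tau/\sigma)$. By Step 1, the other three are $O(1/L)$.

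For $\varphi=\tilde b$, the last three brackets have expectations $O(1/L)$, for the following reasons.

- Given $q$, replacing $p$ by $p\bar q$ shifts the uniform variable $-\log_2p$ by at most $1$. This changes its law by at most $1/L$ in total variation.
- Given $p$, replacing $q$ by $\bar pq$ likewise changes the law by at most $1/(\theta L)$.
- For the last bracket, write $\bar p\bar q=1-q'$ with $q'=p+\bar pq$. Given $p$, the densities of $q$ and $q'$ on their supports are $1/(\theta Lx\ln2)$ and $1/(\theta L(x-p)\ln2)$. Since $p\le2^{-2\theta L}$, both supports contain $[2^{1-2\theta L},2^{-\theta L}]$. There the second density dominates the first, and $q$ falls in this interval with probability $1-1/(\theta L)$. So the two laws differ by at most $1/(\theta L)$.

Taking expectations in (j) now gives

$$\mathbb E\big[\tilde b(2^{-L(\sigma+\tau)})-\tilde b(1-2^{-L\sigma})\big]=\kappa-\mathbb E\log_2(1+\tau/\sigma)+O(1/L).$$

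Next let $\ln L$ be uniform on $[T,2T]$, independently of $\sigma$ and $\tau$. Multiplying $L$ by $\sigma$ or by $\sigma+\tau$ shifts $\ln L$ by at most $\ln6$. This changes the expectation of a bounded function of $L$ by $O(1/T)$. Therefore

$$\lim_{T\to\infty}\mathbb E\big[\tilde b(2^{-L})-\tilde b(1-2^{-L})\big]=\kappa-\mathbb E\log_2(1+\tau/\sigma).$$

The left side does not depend on $\theta$. The right side is strictly smaller for $\theta=1$ than for $\theta=1/2$. This contradiction proves the first assertion.

*Step 4: arbitrary coupling.* Put $F_N=\min(F,N)-N$ on $(0,1)$ and $F_N(0)=F_N(1)=0$. This function is continuous and $|F_N|\le N$. Constants are annihilated by $\Delta$, so $|\Delta F_N|\le4$.

With $c=N^{-3}$ and $N$ large,

$$|\Delta_\alpha(cF_N)|\le4c+4|\alpha|c^2N^2\le5c.$$

If a constant $K$ existed, there would be functions $h_N$ with $\Delta_\alpha h_N=0$ and $|h_N-cF_N|\le5Kc$. On $(0,1)$, the functions $k_N=h_N/c+N$ would then satisfy

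$$|k_N-\min(F,N)|\le5K,\qquad|\Delta k_N|\le|\alpha|c(2N+10K)^2\to0.$$

By Tychonoff's theorem they have a pointwise cluster point $k$. It satisfies $\Delta k=0$ and $|k-F|\le5K$, contrary to the first assertion. $\square$

## 6. Concluding remarks

The entropy $X_h$ supplied by Theorem 1 differs from $X$ by at most $99N\varepsilon$ on a system with $N$ states. For any number of variables satisfying PPP it obeys

$$1+\alpha X_h(1,\dots,k)=\prod_{i=1}^k\big(1+\alpha X_h(i)\big),$$

and it is additive when $\alpha=0$. The order of composition, on which Wang et al. (2009) base their objection, is thus immaterial for $X_h$. An approximate check on three-state systems is enough to guarantee such an exactly consistent entropy nearby. By Theorem 3, a check on two-state systems gives no comparable guarantee.

The constants $49$ and $99$ are not claimed to be best possible. For $\alpha\neq0$, the mixed case $n=2$, $m\ge3$ is not decided here, and Theorem 1 is proved only with zero probabilities admitted and $f(0)=0$.
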